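# Matrix-Pareto distributions from a single Poisson clock

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Albrecher and Bladt on matrix-Pareto distributions, starting from the definition of the underlying Markov chain. When the chain is run on one Poisson clock, the survival function is an exponential series and the moments are geometric series. The other assertions follow from the rules for powers. We also correct a parameter in the printed formula for the excess over a threshold.

## 1. The theorem and earlier proofs

Consider a Markov jump process with phases $1,\dots,p$ and one absorbing state. It starts in a phase drawn from the probability row vector $\pi$. It jumps from $i$ to $j\ne i$ at rate $T_{ij}$ and is absorbed from $i$ at rate $t_i$. The diagonal of $T$ is fixed by $t=-T\mathbf 1$, where $\mathbf 1$ is the column of ones. Absorption is certain from every phase. The absorption time $X$ has the *phase-type* law $\mathrm{PH}(\pi,T)$.

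For $b>0$, put
$$U=e^X,\qquad Y=b(U-1),$$
and write $Y\sim\mathrm{MP}(b,\pi,T)$. The law M-Pareto$(\beta,\pi,T)$ of [1] is the case
$$b=\beta/\mu,\qquad \mu=\mathbb EX .$$
Definition 3.5 of [1] says $\beta\in\mathbb R$, but its survival formula requires $\beta>0$. The parametrization by $b$ is that of [2].

For $u>0$ and a square matrix $A$, let $u^A=\sum_{k\ge0}(A\log u)^k/k!$. The usual rules hold:
$$(uv)^A=u^Av^A,\qquad u^{A+cI}=u^cu^A,\qquad \frac{d}{du}u^A=u^{A-I}A. \tag{1}$$

An entire function of a matrix is defined by its Taylor series. This agrees with the contour-integral definition in [1], as one sees by expanding $(zI-A)^{-1}=\sum_kA^kz^{-k-1}$ on a large circle. In particular, for $c>0$, the matrix $\Gamma(T,c)$ is obtained in this way from
$$\Gamma(z,c)=\int_c^\infty e^{-v}v^{z-1}\,dv.$$

**Theorem 1** (Albrecher–Bladt [1, Theorem 3.6]). *Let $Y\sim\mathrm{MP}(b,\pi,T)$, and let $x,y\ge0$, $s>0$ and $\alpha\in\mathbb R$.*

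**(a)** $\mathbb P(Y>y)=\pi(1+y/b)^T\mathbf 1$.

**(b)** *$Y$ has density $b^{-1}\pi(1+y/b)^{T-I}t$.*

**(c)** *Given $Y>x$, the excess $Y-x$ has law $\mathrm{MP}(b+x,\pi_x,T)$, where*
$$\pi_x=\frac{\pi(1+x/b)^T}{\pi(1+x/b)^T\mathbf 1}.$$

**(d)** $\mathbb Ee^{-sY}=e^{bs}\,\pi\,(bs)^{-T}\,\Gamma(T,bs)\,t$.

**(e)** *If every eigenvalue of $T$ has real part less than $-\alpha$, then*
$$\mathbb E(1+Y/b)^\alpha=\pi(-\alpha I-T)^{-1}t<\infty .$$

Neither irreducibility nor diagonalizability is assumed. Part (c) is the identity computed in [1] just before Theorem 3.6. Section 3 explains a slip in the way it is abbreviated there.

### Earlier proofs

I know of two routes to this theorem.

The proof in [1] goes through time-inhomogeneous chains. It uses product integrals, their evaluation for commuting matrices, a time-change theorem and a general overshoot theorem. Parts (d) and (e) use the holomorphic functional calculus.

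The shorter route is to substitute $X=\log(1+Y/b)$ into the classical phase-type formulas [4, Chapter 3]. For (a) and (b), this substitution is displayed in [1] before Theorem 2.8. Ahn, Kim and Ramaswami [3] had earlier obtained the corresponding results for $e^X$, except for the Laplace transform. For their work I rely on the account in [1, Remarks 3.2 and 3.7].

The formulas quoted on the second route are (a), (b), (c) and (e) in another coordinate, so a complete proof along it must include their proofs. The usual ones solve Kolmogorov's equations, extract a block of the matrix exponential, and evaluate an improper matrix integral using a decay estimate.

### What is new

The contribution is a short proof of all five parts that quotes no result about phase-type laws. It uses no product integrals, differential equations or complex analysis. Beyond calculus and the elementary properties of a Poisson process, it needs one fact, the matrix geometric series:

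> If all eigenvalues of $Q$ have modulus less than $1$, then $\sum_{k\ge0}Q^k=(I-Q)^{-1}$.

We also show that the printed form of (c), read literally, holds only for the ordinary Pareto law (Proposition 2).

The tool is classical: it is Jensen's uniformization [5]. It is known to represent phase-type laws as Erlang mixtures [6, Proposition 5.3], and it is used in [7] to approximate inhomogeneous phase-type laws. The factorization in (c) and the change of variable in (d) already occur in [1]. The saving is substantial compared with [1], and more modest compared with the second route.

## 2. Proof of Theorem 1

**The clock.** Choose any $q\ge\max_i(-T_{ii})$ and put $P=I+T/q$. Then $P$ has nonnegative entries and $P\mathbf 1+t/q=\mathbf 1$.

Let a Poisson clock ring at rate $q$. At each ring, move from the current phase $i$ to $j$ with probability $P_{ij}$, or be absorbed with probability $t_i/q$. This is the given chain. Indeed, summing over the number $k$ of idle rings, the chain leaves $i$ after time $z$ and goes to $j\neq i$ with density
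$$\sum_{k\ge0}P_{ii}^{\,k}\,P_{ij}\;qe^{-qz}\frac{(qz)^k}{k!}=T_{ij}e^{T_{ii}z}.$$
The same calculation applies to absorption, with $t_i$ in place of $T_{ij}$.

Let absorption occur at the $N$th ring. Then $N$ depends only on the moves, so it is independent of the clock, and
$$\mathbb P(N>k)=\pi P^k\mathbf 1,\qquad \mathbb P(N=k+1)=\pi P^kt/q .$$

**(a)** Let $u\ge1$. The number of rings up to time $\log u$ is Poisson with mean $q\log u$. We have $U>u$ exactly when $N$ exceeds this number. Hence
$$\mathbb P(U>u)=\sum_{k\ge0}u^{-q}\frac{(q\log u)^k}{k!}\,\pi P^k\mathbf 1=\pi u^{qP-qI}\mathbf 1=\pi u^T\mathbf 1. \tag{2}$$
Take $u=1+y/b$.

**(b)** Differentiate (2) and use $-T\mathbf 1=t$. Thus $U$ has density $\pi u^{T-I}t$ on $[1,\infty)$, which gives (b).

**(c)** Put $u=1+x/b$ and $v=1+y/(b+x)$, so that $uv=1+(x+y)/b$. The series in (2) shows that $\pi u^T\ge u^{-q}\pi$ entrywise, so $\pi_x$ is a well-defined probability vector. By (a),
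$$\mathbb P(Y>x+y\mid Y>x)=\frac{\pi u^Tv^T\mathbf 1}{\pi u^T\mathbf 1}=\pi_xv^T\mathbf 1 .$$
This is the survival function of $\mathrm{MP}(b+x,\pi_x,T)$.

**(d)** Put $c=bs$. The series for $v^z$ may be integrated term by term against $e^{-v}\,dv/v$ on $[c,\infty)$, whether $z$ is a number or a matrix, because
$$\int_c^\infty e^{\|z\|\,|\log v|}\,e^{-v}\,\frac{dv}{v}<\infty .$$
So $\Gamma(\cdot,c)$ is entire, and its defining integral remains valid at $z=T$. Substituting $v=cu$ gives
$$\Gamma(T,c)=c^T\int_1^\infty e^{-cu}u^{T-I}\,du .$$
Using the density of $U$, we obtain
$$\mathbb Ee^{-sY}=e^c\,\mathbb Ee^{-cU}=e^c\,\pi\, c^{-T}\,\Gamma(T,c)\,t .$$

**(e)** For each eigenvalue $\lambda$ of $T$, we have $|q+\lambda|-q\to\operatorname{Re}\lambda<-\alpha$ as $q\to\infty$. Choose the clock so fast that $|q+\lambda|<q-\alpha$ for every $\lambda$, and put $r=q/(q-\alpha)$. The eigenvalues $(q+\lambda)/(q-\alpha)$ of $rP$ then have modulus less than $1$.

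Each gap $G$ between rings satisfies $\mathbb Ee^{\alpha G}=r$, and $X$ is the sum of the first $N$ gaps. Therefore
$$\mathbb EU^\alpha=\mathbb E\,r^N=\frac rq\,\pi\sum_{k\ge0}(rP)^k\,t=\pi\big((q-\alpha)I-qP\big)^{-1}t=\pi(-\alpha I-T)^{-1}t. \qquad\blacksquare$$

The proof is complete. The remaining sections are complements.

## 3. The statements of (c) and (e)

### The parameter in (c)

In [1], the excess law is written as
$$\text{M-Pareto}(\beta+\mu x,\pi_x,T). \tag{3}$$
If $\mu$ is held fixed, this has scale $(\beta+\mu x)/\mu=b+x$, in agreement with Theorem 1(c).

However, Definition 3.5 of [1] computes $\mu$ from the initial vector. Read literally, (3) therefore has scale $(\beta+\mu x)/\mu_x$, where $\mu_x$ is the mean of $\mathrm{PH}(\pi_x,T)$. Under that definition, the correct excess law is
$$\text{M-Pareto}\Big(\frac{\mu_x}{\mu}(\beta+\mu x),\ \pi_x,\ T\Big).$$

For example, let $X$ be the sum of two independent unit exponentials, with the usual two-phase representation, and let $\beta=\mu=2$. At $x=e-1$ we have $\pi_x=(\tfrac12,\tfrac12)$ and $\mu_x=\tfrac32$. The excess has scale $e$, whereas (3) gives $4e/3$.

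**Proposition 2.** *Read literally, (3) is the excess law for every $x\ge0$ if and only if $X$ is exponentially distributed.*

*Proof.* The two laws are rescalings of the same positive random variable. They agree exactly when their scales agree, that is, when $\mu_x=\mu$.

Put $z=\log(1+x/b)$ and $S(z)=\mathbb P(X>z)$. By (2),
$$\mu_x=\int_0^\infty\pi_xe^{wT}\mathbf 1\,dw=\frac1{S(z)}\int_z^\infty S(w)\,dw .$$
If this equals $\mu$ for all $z\ge0$, differentiation gives $\mu S'=-S$, so $S(z)=e^{-z/\mu}$. The converse follows from the same formula. $\blacksquare$

### Sharpness of (e)

The geometric series also recovers the familiar exact range of finite moments.

**Proposition 3.** *Suppose that every phase can be reached from $\pi$. If $\mathbb EU^\alpha<\infty$, then every eigenvalue of $T$ has real part less than $-\alpha$.*

*Proof.* Take a clock with $q>\alpha$ and put $r=\max\{1,q/(q-\alpha)\}$. Then $\mathbb Er^N$ equals either $1$ or $\mathbb EU^\alpha$, so it is finite. Hence
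$$r^k\pi P^k\mathbf 1\le\mathbb E[r^N;N>k]\longrightarrow0 .$$
For each phase $i$, choose $m$ with $(\pi P^m)_i>0$. The inequality
$$(\pi P^m)_i\,(P^k\mathbf 1)_i\le\pi P^{m+k}\mathbf 1$$
shows that the $i$th row sum of the nonnegative matrix $(rP)^k$ tends to $0$. Thus $(rP)^k\to0$, and every eigenvalue $\lambda$ of $T$ satisfies
$$q+\operatorname{Re}\lambda\le|q+\lambda|<q/r\le q-\alpha. \qquad\blacksquare$$

## 4. Other results of [1] from the same clock

### Time change ([1, Theorem 2.8 and Corollary 2.6])

*Let $\ell\ge0$ be locally integrable. Put $L(x)=\int_0^x\ell$ and $g(z)=\inf\{x\ge0:L(x)\ge z\}$, with $\inf\emptyset=\infty$. The absorption time $\tau$ of the chain with rates $\ell(x)T$ has the law of $g(X)$, and*
$$\mathbb P(\tau>x)=\pi e^{L(x)T}\mathbf 1.$$

*Proof.* Let $K(z)$ count the rings up to time $z$. Make the same sequence of moves on the clock $K(L(x))$, which is Poisson with intensity $q\ell(x)$. The resulting chain has rates $\ell(x)T$. Path by path,
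$$\tau=\inf\{x:K(L(x))\ge N\}=\inf\{x:L(x)\ge X\}=g(X).$$
In particular, $\tau>x$ exactly when $X>L(x)$, and (2) applies. $\blacksquare$

This argument needs no product integral, and $\ell$ may vanish.

### General rates ([1, Theorems 2.2 and 2.3])

Product integrals occur in these two statements themselves, and we claim no simplification for them. For a locally integrable matrix function $A$, put
$$\Phi_A(a,x)=I+\sum_{k\ge1}\int_{a<z_1<\dots<z_k<x}A(z_1)\cdots A(z_k)\,dz_1\cdots dz_k .$$
This is Picard's series for the unique absolutely continuous solution of $\partial_x\Phi=\Phi A(x)$ with $\Phi(a,a)=I$.

*For locally integrable rates $T(\cdot)$, the absorption time $\tau$ has survival function $\pi\Phi_T(0,x)\mathbf 1$ and density $\pi\Phi_T(0,x)t(x)$. Its excess over $a$ is of the same type, with rates $T(a+\cdot)$ and initial vector proportional to $\pi\Phi_T(0,a)$.*

*Proof.* Use a clock of intensity $q(z)=1+\max_i(-T_{ii}(z))$, with moves $I+T(z)/q(z)$. The density for the rings in $(a,x)$ to be exactly $z_1<\dots<z_k$ is $e^{-\int_a^xq}\prod_jq(z_j)$.

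Summing over these configurations, the transition matrix between phases is $e^{-\int_a^xq}\,\Phi_{T+qI}(a,x)$. This solves the equation defining $\Phi_T(a,x)$, so the two are equal.

The survival function follows, and differentiation gives the density. The excess law follows from $\Phi_T(0,a+y)=\Phi_T(0,a)\Phi_T(a,a+y)$, as in Theorem 1(c). $\blacksquare$

### Denseness ([1, Theorem 3.9])

*The laws of $e^X-1$, with $X$ a finite mixture of Erlang laws, are weakly dense among the laws on $[0,\infty)$.*

*Proof.* This is the classical Erlang approximation (see [8]), written as a coupling. Let $V\ge0$ have the target law and put $W=\log(1+V)$. Let $R_1<R_2<\cdots$ be the ring times of an independent unit-rate clock. Define
$$N_n=1+\lfloor n\min(W,n)\rfloor,\qquad X_n=R_{N_n}/n .$$
Then $X_n$ is a finite mixture of Erlang laws with common rate $n$.

On $\{W>0\}$ we have $N_n\to\infty$ and $N_n/n\to W$, so the strong law of large numbers gives $X_n\to W$ almost surely. On $\{W=0\}$ we have $X_n=R_1/n\to0$. Hence $e^{X_n}-1\to V$ almost surely, and therefore in law. $\blacksquare$

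By a change of variable, these approximants have densities
$$\sum_{k=1}^{n^2+1}\mathbb P(N_n=k)\,\frac{n^k}{(k-1)!}\,(1+y)^{-n-1}\,[\log(1+y)]^{k-1}.$$
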